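\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\jw}{\langle w\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title[Regularity for the quantum Navier-Stokes equations]
{Regularity away from vacuum for the barotropic compressible quantum Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the barotropic quantum Navier-Stokes equations on the torus, with viscosity constant $\nu$, Planck constant $\eps$ and adiabatic exponent $\gamma\geq1$, without cold pressure or drag. For large data, possibly containing vacuum, we construct global weak solutions which have a H\"older continuous density, are $C^\infty$ wherever the density is positive, and satisfy the energy equality. This holds for all $\eps,\nu,\gamma$ in dimension at most two, and for $1/3<\eps/\nu<3$, $\gamma\leq3$ in dimension three. For all values of the parameters and all data of finite energy, we obtain a solution which is smooth and free of vacuum after a finite time. Large strong solutions are global when $\eps$ lies in a neighbourhood of $\nu$ depending on the data. When $\eps=\nu$ and the initial effective velocity is bounded, an initial vacuum disappears instantaneously.
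\end{abstract}

\maketitle

\section{Introduction-Motivations}\label{sec.intro}

Quantum fluid models add to the equations of gas dynamics a dispersive force, which derives from the Bohm potential $\Delta\sqrt n/\sqrt n$. Viscous corrections to these models were obtained from the Wigner equation in \cite{BM}. They lead to the barotropic quantum Navier-Stokes system: for $x\in\Omega$ and $t>0$,
\begin{equation}\label{qns}
\left\{
\begin{array}{l}
\partial_t n+\dv(nu)=0,\\[2mm]
\displaystyle\partial_t(nu)+\dv(nu\otimes u)+\nabla p(n)-2\eps^2n\nabla\Bigl(\frac{\Delta\sqrt n}{\sqrt n}\Bigr)=2\nu\dv(nD(u)),\\[3mm]
n|_{t=0}=n_0,\qquad (nu)|_{t=0}=n_0u_0 .
\end{array}\right.
\end{equation}
The domain is $\Omega=\R^d/\mathbb Z^d$ with $1\leq d\leq3$, $n$ is the density, $u$ is the velocity and $D(u)=(\nabla u+\nabla u^T)/2$. The Planck constant $\eps$ and the viscosity constant $\nu$ are positive, and $p(n)=an^\gamma$ with $a>0$, $\gamma\geq1$. Multiplying $n$ by a constant only changes $a$, so we always assume $\int_\Omega n_0\,dx=1$.

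In \cite{Ju}, A.~J\"ungel obtained global weak solutions for $\eps>\nu$, with test functions of the form $n\phi$ and with $\gamma>3$ if $d=3$. The cases $\eps=\nu$ and $\eps<\nu$ are treated in \cite{Do} and \cite{Ji}. In \cite{GL}, M.~Gisclon and I.~Lacroix-Violet reached the usual weak formulation for all $\eps,\nu,\gamma$, and justified the limit $\eps\to0$, at the price of adding a singular cold pressure. Drag terms are used instead in \cite{VY}. The extra terms were removed by P.~Antonelli and S.~Spirito \cite{AS} in a range of parameters with $\eps<\nu$ (see also \cite{LZZ}), and by I.~Lacroix-Violet and A.~Vasseur \cite{LV} for all $\eps$ and $\nu$. For $d\geq2$, these works do not tell whether the density is bounded, whether the solution is smooth anywhere, or whether the energy balance is an equality.

Large strong solutions in dimensions two and three were obtained recently, under the relation $\eps=\nu$ and for positive initial densities. In \cite{HMZ}, X.~Huang, W.~Meng and X.~Zhang treat all $\gamma$ if $d=2$, and $\gamma<7/3$ if $d=3$; see \cite{Ha} for earlier work on $\gamma=1$. The three-dimensional range was extended to $\gamma<8/3$ in the whole space \cite{HGL,GHL}, to $\gamma<11/4$ on the torus \cite{HM}, to $\gamma<3$ in bounded domains \cite{LLZ}, and to $\gamma\leq3$ for the system with a Poisson coupling \cite{HZ}. The relation $\eps=\nu$ is essential in these papers: it makes each component of the effective velocity $u+\nu\nabla\log n$ solve a scalar drift-diffusion equation. Unequal coefficients $\eps<\nu$ have been handled in dimension one \cite{CZ}, and for other models with viscosity $n^\alpha$, $\alpha<1$ \cite{GHMZ}. We know of no large data regularity theory for \eqref{qns} when $d\geq2$ and $\eps\neq\nu$.

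The purpose of this paper is to provide one, on both sides of $\eps=\nu$. We work with the pair
$$U=(u+\nu\nabla\log n,\ \kappa\nabla\log n),\qquad \kappa=\sqrt{|\eps^2-\nu^2|},$$
which solves a parabolic system with weight $n$ and a constant diffusion tensor. The main observation is that this tensor dissipates $\int n|U|^q\,dx$ as soon as
\begin{equation}\label{qstar}
2\leq q<q_*:=\frac{2}{1-\mu},\qquad \mu:=\min\Bigl\{\frac\eps\nu,\frac\nu\eps\Bigr\}.
\end{equation}
(If $\eps=\nu$ then $q_*=\infty$, and we take $\kappa$ small and positive.) One always has $q_*>2$, and $q_*>3$ exactly when $1/3<\eps/\nu<3$. An exponent $q>d$ is subcritical. Moreover, since $U$ contains $\nabla\log n$, the same estimate bounds $n^{1/q}$ in $W^{1,q}$. The density is then continuous, and the system can be studied locally in the open set $\{n>0\}$.

\begin{remark}
Several ingredients come from earlier work. The effective velocity and the associated entropy go back to \cite{BDL,Ju}, and the density gradient is used as a second velocity in \cite{BDD,BGL}. Superquadratic moments of one velocity are used in \cite{MV,AS} and in the papers on strong solutions quoted above. Condition \eqref{qstar} is an instance of the $L^p$-dissipativity, or $p$-ellipticity, of \cite{CM,CD}. The bound of $n$ in $L^2(0,T;L^\infty)$ is exploited in \cite{LLZ,HZ}, and the growth in $\sqrt q$ of the moments of the effective velocity in \cite{HZ}. Smooth approximations with a strong damping are in the spirit of \cite{LX,LZZ}. The truncation of the velocity in Section~\ref{sec.stab} is that of \cite{LV}, and the scheme which gives eventual regularity is Leray's \cite{Le}.
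\end{remark}

Section~\ref{sec.results} contains the statements and Section~\ref{sec.est} the a priori estimates. In Section~\ref{sec.exist} we build approximate solutions and pass to the limit. Regularity and the energy equality are proved in Section~\ref{sec.reg}, and the results on the absence of vacuum in Section~\ref{sec.vac}.

\section{Main results}\label{sec.results}

We write $(\nabla v)_{ij}=\partial_jv_i$, $(v\otimes v')_{ij}=v_iv'_j$ and $(\dv F)_i=\sum_j\partial_jF_{ij}$. Integrals without a domain are over $\Omega$, and $\|\cdot\|_s$ is the norm of $L^s(\Omega)$. Velocities are set to zero where $n=0$. Recall that $2n\nabla(\Delta\sqrt n/\sqrt n)=\dv(n\nabla^2\log n)$ for smooth positive $n$.

\begin{defi}\label{def.weak}
A pair $(n,u)$, with $n\geq0$ and
$$\sqrt n\in L^\infty(0,\infty;H^1),\qquad n\in L^\infty(0,\infty;L^\gamma),\qquad \sqrt nu\in L^\infty(0,\infty;L^2),$$
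is a global weak solution of \eqref{qns} if
$$\partial_tn+\dv(nu)=0,\qquad \partial_t(nu)+\dv(nu\otimes u)+\nabla p(n)=\dv\bigl(2\nu nD(u)+\eps^2n\nabla^2\log n\bigr)$$
hold, with the initial data $n_0$ and $n_0u_0$, against all test functions in $C_c^\infty([0,\infty)\times\Omega)$. Here
$$n\nabla u:=\nabla(nu)-2\sqrt nu\otimes\nabla\sqrt n,\qquad n\nabla^2\log n:=\nabla^2n-4\nabla\sqrt n\otimes\nabla\sqrt n,$$
and $nD(u)$ is the symmetric part of $n\nabla u$.
\end{defi}

Let $H\geq0$ be defined by $H''(n)=p'(n)/n$ and $H(1)=H'(1)=0$. The energy is
$$E(n,u)=\int\Bigl(\frac n2|u|^2+H(n)+2\eps^2|\nabla\sqrt n|^2\Bigr)dx .$$

Our first theorem has the hypotheses of the existence theorem of \cite{GL}. Existence without cold pressure is known from \cite{LV}; what is new is the last assertion.

\begin{theorem}\label{thm.exist}
Let $1\leq d\leq3$, $\eps,\nu>0$, $\gamma\geq1$, $n_0\geq0$ and $E(n_0,u_0)<\infty$. Then \eqref{qns} has a global weak solution such that $\nabla^2\sqrt n\in L^2((0,\infty)\times\Omega)$ and $n\nabla u=\sqrt n\,\mathbb S$ with $\mathbb S\in L^2((0,\infty)\times\Omega)$.

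Moreover there is $T_0<\infty$, depending only on the parameters and on $E(n_0,u_0)$, such that $(n,u)$ is $C^\infty$ with $1/2\leq n\leq2$ on $[T_0,\infty)\times\Omega$, and $(n,u)$ converges exponentially to $(1,\int n_0u_0\,dx)$ in every $C^k(\Omega)$.
\end{theorem}

The next theorem is the main result.

\begin{theorem}\label{thm.reg}
Let $\eps,\nu>0$ and $\gamma\geq1$. Assume that
\begin{equation}\label{range}
d\leq2,\qquad\text{or}\qquad d=3,\quad \frac13<\frac\eps\nu<3,\quad\gamma\leq3 .
\end{equation}
Let $\max\{2,d\}<q<q_*$, and let $n_0\geq0$, $n_0^{1/q}\in W^{1,q}(\Omega)$, $n_0|u_0|^q\in L^1(\Omega)$. Then the solution of Theorem~\ref{thm.exist} can be chosen with the following properties.
\begin{enumerate}
\item[(i)] One has $\displaystyle\sup_{t\geq0}\int\bigl(n|u|^q+|\nabla n^{1/q}|^q\bigr)dx<\infty$. The density is bounded and, with $\alpha=1-d/q$,
$$|n(t,x)-n(t',x')|\leq C\bigl(|t-t'|^{\alpha/2}+|x-x'|^\alpha\bigr)\quad\text{on }[0,\infty)\times\Omega .$$
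\item[(ii)] The functions $n$ and $u$ are $C^\infty$ in the open set $\cO=\{(t,x):t>0,\ n(t,x)>0\}$.
\item[(iii)] The functions $\sqrt nu$ and $\nabla\sqrt n$ belong to $C([0,\infty);L^2)$, and for every $t\geq0$
$$E(n,u)(t)+2\nu\int_0^t\!\!\int_{\{n>0\}}n|D(u)|^2\,dx\,ds=E(n_0,u_0).$$
\end{enumerate}
\end{theorem}

Thus singularities can only occur in the vacuum, and only before $T_0$. The last two theorems give cases where there is no vacuum at all. If $n_0\in H^2$ is positive and $u_0\in H^1$, there is a unique maximal solution $(\log n,u)\in C([0,T_{\max});H^2\times H^1)$, and it is smooth for $t>0$ (Lemma~\ref{lem.local}). We call it the strong solution.

\begin{theorem}\label{thm.strong}
Let $\gamma\geq1$, with $\gamma\leq3$ if $d=3$. Let $n_0\in H^2$, $n_0>0$ and $u_0\in H^1$.
\begin{enumerate}
\item[(i)] If \eqref{range} holds and $T_{\max}<\infty$, then $\inf_{[0,T_{\max})\times\Omega}n=0$.
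\item[(ii)] There is $\delta>0$, depending only on $\nu,a,\gamma$ and on a bound for $\|\log n_0\|_{H^2}+\|u_0\|_{H^1}$, such that $T_{\max}=\infty$ whenever $|\eps^2-\nu^2|\leq\delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.fill}
Under the hypotheses of Theorem~\ref{thm.reg}, assume that $\eps=\nu$ and that $u_0+\nu\nabla\log n_0$ is essentially bounded on $\{n_0>0\}$. Then the solution is $C^\infty$ with $n>0$ on the whole of $(0,\infty)\times\Omega$, and $n(t,x)\geq e^{-C/t}$ for $0<t\leq1$.
\end{theorem}

\begin{remark}
In Theorem~\ref{thm.fill}, $n_0$ may vanish on an open set: take $n_0=f^4$ with $f\geq0$ Lipschitz. Theorem~\ref{thm.strong}(ii) is of interest for $\eps\neq\nu$, the case $\eps=\nu$ being essentially that of \cite{HMZ,HM,LLZ,HZ}. Concerning Theorem~\ref{thm.exist}, the disappearance of vacuum in finite time is known for the degenerate Navier-Stokes equations in dimension one or under spherical symmetry \cite{LLX,LL}, and the exponential decay of weak solutions of \eqref{qns} is known in the presence of a drag term \cite{BGLV}.
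\end{remark}

\begin{remark}
We do not exclude the formation of vacuum for a fixed $\eps\neq\nu$ and arbitrary data, and we do not prove uniqueness in the presence of vacuum. Since $q_*\to2$ as $\eps\to0$, we add nothing to the results of \cite{GL,LV} on the low Planck limit.
\end{remark}

\section{A priori estimates}\label{sec.est}

Set
$$z=\nabla\log n,\qquad w=u+\nu z,\qquad \sigma=\eps^2-\nu^2,\qquad D_t=\partial_t+u\cdot\nabla .$$
For a smooth solution with $n>0$, the gradient of $D_t\log n=-\dv u$ and the momentum equation read
\begin{equation}\label{uz}
nD_tz=-\dv(n\nabla u^T),\qquad nD_tu+\nabla p=\dv\bigl(n(2\nu D(u)+\eps^2\nabla z)\bigr).
\end{equation}
As $\nabla z$ is symmetric, this is equivalent to
$$nD_tw+\nabla p=\dv\bigl(n(\nu\nabla w+\sigma\nabla z^T)\bigr),\qquad nD_tz=\dv\bigl(n(\nu\nabla z-\nabla w^T)\bigr).$$
For $\kappa>0$ let $U=(w,\kappa z)\in\R^{2d}$. We view a $2d\times d$ matrix as a pair $\xi=(\xi_1,\xi_2)$ of $d\times d$ matrices, with the Euclidean product $\xi:\xi'$, and we define
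$$\A\xi=\nu\xi+\Bigl(\frac\sigma\kappa\,\xi_2^T,\,-\kappa\,\xi_1^T\Bigr),\qquad \cL U=\dv(\A\nabla U).$$
Then \eqref{qns} is the case $\eta=0$ of the system
\begin{equation}\label{app}
\partial_tn+\dv(nu)=0,\qquad nD_tU=\dv(n\A\nabla U)-\bigl(\nabla p+\eta\,b(n)g(w),\,0\bigr),\qquad 0\leq\eta\leq1 .
\end{equation}
The case $\eta>0$ will serve as an approximation. We fix $b\in C^\infty([0,\infty))$ with $b\geq1/4$ and $b(n)=n$ for $n\geq1/2$, and we set
$$r=\frac{11}2,\qquad \jw=(1+|w|^2)^{1/2},\qquad G(w)=\frac{\jw^r}r,\qquad g(w)=G'(w)=\jw^{r-2}w .$$
Note that $d+2<r<6$ and $g'(w)\geq\jw^{r-2}I$.

A \emph{regular solution} is a $C^\infty$ solution of \eqref{app} with $n>0$ and $\int n\,dx=1$. This notion does not depend on $\kappa$. In this section, constants never depend on $\eta$. They depend on $\eps$ only through $\kappa$, an upper bound for $|\sigma|$, and the constant $c_0$ below.

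For $q\geq2$ and a unit vector $e\in\R^{2d}$, let $P_e\xi=(e\otimes e)\xi$, which is an orthogonal projection, and let $M_e=I+(q-2)P_e$. Then
\begin{equation}\label{M}
\nabla(|U|^{q-2}U)=|U|^{q-2}M\nabla U\ \text{ with }M=M_{U/|U|},\qquad |\xi|^2\leq\xi:M_e\xi,\qquad|M_e\xi|^2\leq q\,\xi:M_e\xi .
\end{equation}

\begin{lemma}\label{lem.alg}
{\rm(a)} Let $\eps\neq\nu$, $\kappa=\sqrt{|\sigma|}$ and $2\leq q<q_*$. There is $c_0>0$ such that, for all $\xi$ and $e$,
\begin{equation}\label{coer}
\A\xi:\xi\geq c_0|\xi|^2,\qquad \A\xi:M_e\xi\geq c_0|\xi|^2 .
\end{equation}
{\rm(b)} Let $q\geq2$, $\kappa=\nu/(2\sqrt q)$ and $|\sigma|\leq\kappa^2$. Then $\A\xi:M_e\xi\geq\frac\nu2\,\xi:M_e\xi$, and \eqref{coer} holds with $c_0=\nu/2$.
\end{lemma}

\begin{proof}
(a) Let $\xi\neq0$. We use the following elementary fact: if $|\xi'|\leq\theta|\xi|$ with $\theta<1$, the angle between $\xi$ and $\xi+\xi'$ is at most $\arcsin\theta$.

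If $\eps<\nu$, then $\A\xi=\nu\xi-\kappa(\xi_2^T,\xi_1^T)$. Hence $|\A\xi|\geq(\nu-\kappa)|\xi|$, and the angle between $\xi$ and $\A\xi$ is at most $\arcsin(\kappa/\nu)=\arccos(\eps/\nu)$. If $\eps>\nu$, then $\A\xi=\nu\xi+\kappa(\xi_2^T,-\xi_1^T)$, and the second term is orthogonal to $\xi$. Hence $|\A\xi|=\eps|\xi|$, and the angle equals $\arccos(\nu/\eps)$. In both cases it is at most $\arccos\mu$.

On the other hand $M_e=\frac q2\bigl(I+(1-\frac2q)(2P_e-I)\bigr)$, and $2P_e-I$ is an isometry. So the angle between $\xi$ and $M_e\xi$ is at most $\arcsin(1-2/q)$. The condition $q<q_*$ means $1-2/q<\mu$. The angle between $\A\xi$ and $M_e\xi$ is therefore at most
$$\arccos\mu+\arcsin(1-2/q)<\pi/2 .$$
Since $|M_e\xi|\geq|\xi|$, \eqref{coer} follows.

(b) Here $|\A\xi-\nu\xi|\leq\kappa|\xi|$, so $\A\xi:\xi\geq(\nu-\kappa)|\xi|^2$. By \eqref{M},
$$\A\xi:M_e\xi\geq\nu\,\xi:M_e\xi-\kappa|\xi||M_e\xi|\geq(\nu-\kappa\sqrt q)\,\xi:M_e\xi .\qedhere$$
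\end{proof}

From now on $q$ and $\kappa$ are such that \eqref{coer} holds. Unless stated otherwise, $\kappa$ is given by (a) if $\eps\neq\nu$ and by (b) if $\eps=\nu$. The value $q=2$ is always allowed. We begin with a form of the Bresch-Desjardins entropy. Let
$$\cE(t)=\int\Bigl(\frac n2|U|^2+H(n)\Bigr)dx,\qquad\cD(t)=\int n|\nabla U|^2dx .$$
The quantities $\cE$ and $E(n,u)$ are comparable.

\begin{lemma}\label{lem.ent}
A regular solution on $[0,T)$ satisfies
\begin{equation}\label{ent}
\frac{d\cE}{dt}+\int\Bigl(n\A\nabla U:\nabla U+\frac{4a\nu}\gamma|\nabla n^{\gamma/2}|^2+\eta\,b(n)g(w)\cdot w\Bigr)dx=0,
\end{equation}
\begin{equation}\label{hess}
\int_0^T\cD\,dt\leq\frac{\cE(0)}{c_0},\qquad\|\nabla^2\sqrt n\|_2^2\leq C\cD .
\end{equation}
If $T<\infty$, and if $\gamma\leq3$ when $d=3$, then
\begin{equation}\label{linf}
\int_0^T\|n\|_\infty^{\gamma-1}dt\leq C(T,\cE(0)).
\end{equation}
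\end{lemma}

\begin{proof}
To get \eqref{ent}, multiply \eqref{app} by $U$ and use
$$\int\nabla p\cdot w\,dx=\frac d{dt}\int H(n)\,dx+\nu\int np'(n)|z|^2dx .$$
The first part of \eqref{hess} follows. The second is an inequality of \cite{Ju}. Indeed
$$\int n|z|^4dx=-\int n\dv(|z|^2z)\,dx\leq(2+\sqrt d)\int n|z|^2|\nabla z|\,dx$$
gives $\int n|z|^4dx\leq C\cD$, and $\nabla^2\sqrt n=\sqrt n(\frac12\nabla z+\frac14z\otimes z)$.

Finally, $\|f\|_\infty\leq C\|f\|_{H^1}^{1-\theta}\|f\|_{H^2}^\theta$ holds with $\theta=1/2$ if $d=3$ (Agmon's inequality), and with any $\theta\in(0,1)$ if $d\leq2$. We can thus take $\theta(\gamma-1)\leq1$, and $f=\sqrt n$ gives \eqref{linf}.
\end{proof}

The next estimate is the central one.

\begin{proposition}\label{prop.q}
Let $q>\max\{2,d\}$ satisfy \eqref{coer}, and let $\gamma\leq3$ if $d=3$. Set $Y(t)=\int n|U|^qdx$. A regular solution on $[0,T)$, $T<\infty$, satisfies
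$$Y(t)+\|n^{1/q}(t)\|_{W^{1,q}}+\|n(t)\|_\infty\leq C(q,T,\cE(0),Y(0)).$$
\end{proposition}

\begin{proof}
We multiply \eqref{app} by $|U|^{q-2}U$. By \eqref{M}, and since $g(w)\cdot w\geq0$,
\begin{equation}\label{Y}
\frac1q\frac{dY}{dt}+\int n|U|^{q-2}\A\nabla U:M\nabla U\,dx\leq-\int|U|^{q-2}w\cdot\nabla p\,dx .
\end{equation}
The integral on the left is nonnegative by \eqref{coer}. As $\nabla p=a\gamma n^\gamma z$, the right-hand side is at most $a\gamma\kappa^{-1}\|n\|_\infty^{\gamma-1}Y$. Gronwall's lemma and \eqref{linf} bound $Y$. The other bounds follow from $W^{1,q}\subset L^\infty$ and
\begin{equation}\label{root}
\|n^{1/q}\|_q=1,\qquad\|\nabla n^{1/q}\|_q\leq\frac{Y^{1/q}}{q\kappa}.\qedhere
\end{equation}
\end{proof}

When $\eps$ is close to $\nu$, large exponents $q$ are allowed, and we follow the dependence on $q$. Let
$$y_q=\Bigl(\int n\Bigl(|w|^2+\frac{\nu^2}{4q}|z|^2\Bigr)^{q/2}dx\Bigr)^{2/q},\qquad\omega_q=\Bigl(\int n|w|^qdx\Bigr)^{2/q}.$$

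\begin{proposition}\label{prop.large}
Let $q\geq4$ and $|\sigma|\leq\nu^2/(4q)$. Consider a regular solution on $[t_0,t]$, $t>t_0$, with $p(n)/n\leq K$, and set $\Lambda=2dK^2/\nu$. Then
\begin{align}
y_q(t)&\leq y_q(t_0)+\Lambda q(t-t_0),\label{y1}\\
y_q(t)&\leq\omega_q(t_0)+\Lambda q(t-t_0)+\frac{d\nu}{2(t-t_0)}\qquad\text{if }\sigma=0 .\label{y2}
\end{align}
Moreover there is $\lambda>0$, depending only on $d$ and $\nu$, such that
\begin{equation}\label{y3}
y_q(t)\leq\lambda q\quad\Longrightarrow\quad\min_\Omega n(t)\geq2^{-q}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\kappa=\nu/(2\sqrt q)$, so that $y_q=Y^{2/q}$. It is enough to argue at times when $Y>0$. Set
$$J=Y^{2/q-1}\int n|U|^{q-2}\nabla U:M\nabla U\,dx .$$
Let $v$ be either $w$ or $\kappa z$. By \eqref{M}, $|\dv(|U|^{q-2}v)|\leq\sqrt{dq}\,|U|^{q-2}(\nabla U:M\nabla U)^{1/2}$. Since $\int n|U|^{q-2}dx\leq Y^{1-2/q}$, the Cauchy-Schwarz inequality gives
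\begin{equation}\label{divv}
\int n\,|\dv(|U|^{q-2}v)|\,dx\leq\sqrt{dqJ}\;Y^{1-2/q}.
\end{equation}
We integrate by parts in the right-hand side of \eqref{Y}, and use Lemma~\ref{lem.alg}(b) and \eqref{divv} with $v=w$:
\begin{equation}\label{yode}
y_q'\leq-\nu J+2K\sqrt{dqJ}\leq-\frac\nu2J+\Lambda q .
\end{equation}
This proves \eqref{y1}.

If $\sigma=0$, the diffusion term in the equation for $w$ is $\nu\dv(n\nabla w)$. The same computation with $w$ in place of $U$ then gives $\omega_q(s)\leq\omega_q(t_0)+\Lambda q(s-t_0)$. Next, H\"older's inequality and \eqref{divv} with $v=\kappa z$ yield
$$Y^{1-2/q}(y_q-\omega_q)\leq\kappa^2\int n|U|^{q-2}|z|^2dx=-\kappa\int n\dv(|U|^{q-2}\kappa z)\,dx\leq\frac\nu2\sqrt{dJ}\;Y^{1-2/q}.$$
The function $h(s)=y_q(s)-\omega_q(t_0)-\Lambda q(s-t_0)$ satisfies $h\leq y_q-\omega_q$. By \eqref{yode}, $h'\leq-\frac2{d\nu}h^2$ wherever $h>0$. Hence $h(t)\leq d\nu/(2(t-t_0))$, which is \eqref{y2}.

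Let $C_0$ be the constant in Morrey's inequality $\osc f\leq C_0\|\nabla f\|_4$. Since $|\Omega|=1$ and $q\geq4$, \eqref{root} gives
$$\osc n^{1/q}\leq C_0\|\nabla n^{1/q}\|_q\leq\frac{2C_0}\nu\sqrt{\frac{y_q}q}.$$
As $\max n\geq1$, \eqref{y3} holds with $\lambda=(\nu/4C_0)^2$.
\end{proof}

We turn to estimates of $\nabla U$. Let $Z=(\log n,w)$ and $X^s=H^{s+1}\times H^s$, normed by
$$\|Z\|_{X^s}^2=\Bigl|\int\log n\,dx\Bigr|^2+\|U\|_{H^s}^2 .$$
With $\beta(n)=b(n)/n$, dividing \eqref{app} by $n$ gives
\begin{equation}\label{noncons}
\partial_tU-\cL U=B-\bigl(p'(n)z+\eta\beta(n)g(w),\,0\bigr),\qquad B=-(\nabla U)u+(\A\nabla U)z .
\end{equation}
Multiplying by $-\Delta U$, we find
\begin{multline}\label{H1}
\frac12\frac d{dt}\|\nabla U\|_2^2+c_0\|\nabla^2U\|_2^2+\eta\int\beta(n)\jw^{r-2}|\nabla w|^2dx\\
\leq-\int B\cdot\Delta U\,dx+\int p'(n)z\cdot\Delta w\,dx+\eta\int n|\beta'(n)||z|\jw^{r-1}|\nabla w|\,dx .
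\end{multline}
Since $z$ has mean zero, we also have $\|z\|_6\leq C\|\nabla U\|_2$.

\begin{lemma}\label{lem.H1}
Let $\max\{2,d\}<s<\infty$. Consider a regular solution on $[0,T)$, $T<\infty$, with
$$R^{-1}\leq n\leq R,\qquad\int_0^T\|U\|_s^{2s/(s-d)}dt\leq R,\qquad\|Z(0)\|_{X^1}\leq R .$$
Then $\|Z(t)\|_{X^1}\leq C(R,T,s)$ on $[0,T)$.
\end{lemma}

\begin{proof}
Let $\phi(t)=1+\|U\|_s^{2s/(s-d)}$. By the inequalities of H\"older, Gagliardo-Nirenberg and Young, for every $\theta\in(0,1)$,
\begin{equation}\label{GN}
\int|U|^2|f|^2dx\leq C\|U\|_s^2\|f\|_2^{2-2d/s}\|f\|_{H^1}^{2d/s}\leq\theta\|\nabla f\|_2^2+C_\theta\,\phi\,\|f\|_2^2 .
\end{equation}
We have $|B|\leq C|U||\nabla U|$. The last term of \eqref{H1} is at most half of the damping term on the left, plus $C\eta\int|U|^2\jw^rdx$. We apply \eqref{GN} to $f=\nabla U$ and to $f=\jw^{r/2}$, for which $|\nabla f|^2\leq C\jw^{r-2}|\nabla w|^2$. This gives
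$$\frac d{dt}\|\nabla U\|_2^2+c_0\|\nabla^2U\|_2^2\leq C\phi\Bigl(\|\nabla U\|_2^2+\eta\int G(w)\,dx\Bigr).$$
By \eqref{noncons}, $\partial_tw=f_0-\eta\beta(n)g(w)$ with $|f_0|\leq C(|\nabla^2U|+|U||\nabla U|+|z|)$. Hence
$$\frac d{dt}\,\eta\int G(w)\,dx=\int\bigl(\eta g\cdot f_0-\beta|\eta g|^2\bigr)dx\leq C\|f_0\|_2^2\leq C\|\nabla^2U\|_2^2+C\phi\|\nabla U\|_2^2 .$$
For a small $c>0$, Gronwall's lemma therefore applies to $\|\nabla U\|_2^2+c\eta\int G(w)\,dx$. The initial value of this quantity is controlled by $R$ because $r<6$. Finally $\|U\|_2$ is bounded by \eqref{ent}, and $\log n$ by hypothesis.
\end{proof}

The last estimate concerns large times. It requires no restriction on $\eps,\nu,\gamma$.

\begin{proposition}\label{prop.late}
There are positive constants $C_*,C,c$ with the following property. If $T>T_*\geq C_*(1+\cE(0))$, a regular solution on $[0,T)$ satisfies, for $T_*\leq t<T$,
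$$\frac12\leq n\leq2,\qquad\|\nabla U(t)\|_2\leq Ce^{-c(t-T_*)},\qquad\|Z(t)\|_{X^1}^2\leq C(1+\cE(0)).$$
\end{proposition}

\begin{proof}
For $d\leq3$ one has $\osc f\leq C\|\nabla^2f\|_2$, and $n(t)$ takes the value $1$. So for $\delta_1$ small, $\|\nabla U\|_2\leq\delta_1$ implies $1/2\leq n\leq2$, and then $b(n)=n$ and $\beta(n)=1$.

Consider a time interval on which $\|\nabla U\|_2\leq\delta_1$. Let $\bar w=\int nw\,dx$ and
$$\widetilde\cE=\cE-\frac12|\bar w|^2=\int\Bigl(\frac n2|w-\bar w|^2+\frac{\kappa^2}2n|z|^2+H(n)\Bigr)dx .$$
Poincar\'e's inequality gives $0\leq\widetilde\cE\leq C\|\nabla U\|_2^2$. We have $\bar w'=-\eta\int ng(w)\,dx$ and $\int n(w-\bar w)\,dx=0$. Since $g$ is monotone, \eqref{ent} gives
$$\widetilde\cE'\leq-c_0\cD-\eta\int n\bigl(g(w)-g(\bar w)\bigr)\cdot(w-\bar w)\,dx\leq-\frac{c_0}2\|\nabla U\|_2^2 .$$
In \eqref{H1} the last term vanishes. We integrate by parts in the transport term and use $\|\nabla U\|_6\leq C\|\nabla^2U\|_2$:
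$$\Bigl|\int B\cdot\Delta U\,dx\Bigr|\leq C\|\nabla U\|_3^3+C\|z\|_6\|\nabla U\|_3\|\nabla^2U\|_2\leq C\|\nabla U\|_2\|\nabla^2U\|_2^2 .$$
The pressure term is at most $C\|\nabla U\|_2\|\nabla^2U\|_2$. After reducing $\delta_1$, we obtain $\frac d{dt}\|\nabla U\|_2^2\leq C_1\|\nabla U\|_2^2$. Hence $\mathcal N=\|\nabla U\|_2^2+2c_0^{-1}(C_1+1)\widetilde\cE$ satisfies
$$\|\nabla U\|_2^2\leq\mathcal N\leq C_2\|\nabla U\|_2^2,\qquad\mathcal N'\leq-\mathcal N/C_2 .$$
By continuity, if $C_2\|\nabla U(t_0)\|_2^2<\delta_1^2$ at some time $t_0$, then $\|\nabla U(t)\|_2^2\leq\delta_1^2e^{-(t-t_0)/C_2}$ on $[t_0,T)$.

By \eqref{hess}, there is $t_0\leq T_*$ with $\cD(t_0)\leq1/(c_0C_*)$, and $\osc\sqrt{n(t_0)}\leq C\cD(t_0)^{1/2}$. If $C_*$ is large, we get $n(t_0)\geq1/2$, and then $\|\nabla U(t_0)\|_2^2\leq2\cD(t_0)<\delta_1^2/C_2$. This proves the first two bounds. The third follows from them and from $\cE(t)\leq\cE(0)$.
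\end{proof}

\section{Proof of global existence of solutions}\label{sec.exist}

This section proves Theorem~\ref{thm.exist}. We first solve \eqref{app} globally for $\eta>0$, and then let $\eta$ tend to $0$.

\subsection{Construction of an approximate solution}

Constants in the next lemma follow the convention of Section~\ref{sec.est}.

\begin{lemma}\label{lem.local}
Let $0\leq\eta\leq1$ and $\|Z_0\|_{X^1}\leq R$. System \eqref{app} has a unique maximal solution $Z\in C([0,T_{\max});X^1)$ with $Z(0)=Z_0$.
\begin{enumerate}
\item[(i)] There is $t_1(R)>0$ such that $T_{\max}>t_1$ and $\|Z\|_{X^1}\leq R+1$ on $[0,t_1]$. In particular, $\|Z\|_{X^1}$ is unbounded if $T_{\max}<\infty$.
\item[(ii)] The solution is smooth for $t>0$, and up to $t=0$ if $Z_0$ is smooth. If $\|Z\|_{X^1}\leq R'$ on $[t-h,t]$, then $\|Z(t)\|_{X^s}\leq C(R',h,s)$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
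With $\ell=\log n$, the system reads
\begin{align*}
\partial_t\ell-\nu\Delta\ell+\dv w&=-u\cdot z,\\
\partial_tw-\nu\Delta w-\sigma\nabla\Delta\ell&=-(\nabla w)u+(\nu\nabla w+\sigma\nabla z)z-p'(e^\ell)z-\eta\beta(e^\ell)g(w).
\end{align*}
Denote the right-hand side by $N(Z)$. The linear part preserves $\int\ell\,dx$ and acts on $U$ as $\partial_t-\cL$. The symbol $A(k)$ of $-\cL$ is a real matrix, homogeneous and quadratic in $k$, with $A(k)v\cdot v=\A(v\otimes k):(v\otimes k)\geq c_0|k|^2|v|^2$. Hence
\begin{equation}\label{symb}
|e^{-tA(k)}|\leq e^{-c_0t|k|^2}.
\end{equation}
The linear flow is thus a contraction semigroup on each $X^s$, and it maps $X^s$ to $X^{s+\theta}$ with norm at most $Ct^{-\theta/2}$ for $t\leq1$. The Duhamel integral gains any number $\theta<2$ of derivatives.

Since $H^1\subset L^6$, $H^2\subset L^\infty$ and $r-1=9/2$, the map $N$ is Lipschitz on bounded sets from $X^1$ to $W^{1,3/2}\times L^{4/3}\subset X^{-3/4}$. The loss is $7/4<2$, so the contraction principle gives existence, uniqueness and (i).

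For (ii) we use Duhamel's formula repeatedly, on shrinking time intervals, or on the whole interval if $Z_0$ is smooth. We first get a bound in $X^{6/5}$. As $H^{6/5}\subset L^{10}$, $N(Z)$ is then bounded in $W^{1,5/3}\times L^{5/3}\subset X^{-3/10}$, so $Z$ is bounded in $X^{8/5}$. For $s>3/2$, $N$ maps bounded sets of $X^s$ to bounded sets of $X^{s-1}$, and each further step gains half a derivative. Time derivatives are given by the equations.
\end{proof}

\begin{proposition}\label{prop.app}
If $\eta>0$ and the data are smooth, with positive density of mass one, then $T_{\max}=\infty$.
\end{proposition}

\begin{proof}
Suppose that $T=T_{\max}<\infty$, and let $Q_T=(0,T)\times\Omega$. Since $b\geq1/4$, \eqref{ent} shows that $L=\|w\|_{L^r(Q_T)}$ is finite. The functions $n$ and $f=1/n$ satisfy
$$\partial_tn-\nu\Delta n=-\dv(nw),\qquad
\partial_tf-\nu\Delta f-\dv(fw)=-2w\cdot\nabla f-2\nu\frac{|\nabla f|^2}f\leq\frac{|w|^2f}{2\nu}.$$
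For $t\leq1$, the heat semigroup preserves positivity and satisfies
$$\|\nabla e^{\nu t\Delta}\|_{L^r\to L^\infty}\leq Ct^{-\frac12-\frac d{2r}},\qquad\|e^{\nu t\Delta}\|_{L^{r/2}\to L^\infty}\leq Ct^{-\frac dr}.$$
Let $\theta=\frac12-\frac{d+2}{2r}>0$. On an interval $I=[t_0,t_0+h]\subset[0,T)$ with $h\leq1$, Duhamel's formula and H\"older's inequality in time give
$$\sup_I\|f\|_\infty\leq\|f(t_0)\|_\infty+C\bigl(h^\theta L+h^{2\theta}L^2\bigr)\sup_I\|f\|_\infty ,$$
and the same inequality for $n$. For $h$ small, independently of $t_0$, these norms at most double on $I$. So $n$ and $1/n$ are bounded on $Q_T$.

By maximal regularity, the solution of $\partial_tn-\nu\Delta n=\dv F$ with smooth data and $F\in L^r(Q_T)$ has $\nabla n\in L^r(Q_T)$. Thus $U\in L^r(Q_T)$. Since $2r/(r-d)\leq r$, Lemma~\ref{lem.H1} with $s=r$ bounds $Z$ in $X^1$. This contradicts Lemma~\ref{lem.local}(i).
\end{proof}

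We now choose the data. Take $q=2$ for Theorem~\ref{thm.exist}, and the given $q$ for Theorems~\ref{thm.reg} and~\ref{thm.fill}. Let $f=n_0^{1/q}$, so that $fw_0=fu_0+\nu q\nabla f\in L^q$. With a nonnegative mollifier $\varrho_\eta$, set
$$f_\eta=f*\varrho_\eta+\eta,\qquad n_{0,\eta}=\frac{f_\eta^q}{\|f_\eta\|_q^q},\qquad w_{0,\eta}=\frac{(fw_0)*\varrho_\eta}{f_\eta}.$$
Then $f_\eta\to f$ in $W^{1,q}\cap L^{q\gamma}$ and $f_\eta w_{0,\eta}\to fw_0$ in $L^q$. Consequently $\cE(0)$ and $Y(0)$ converge to their values for $(n_0,u_0)$. Along a subsequence, $w_{0,\eta}\to w_0$ a.e.\ on $\{n_0>0\}$. Note also that
\begin{equation}\label{w0}
\|w_{0,\eta}\|_\infty\leq\|w_0\|_{L^\infty(\{n_0>0\})}.
\end{equation}
We denote by $(n_\eta,w_\eta)$ the global regular solution with these data.

\subsection{Stability}\label{sec.stab}

Limits are taken along a subsequence $\eta\to0$, the same for all $T$. We use the Aubin-Simon lemma \cite[Corollary 4]{Si} in the following form. Let $X_0\subset X_1\subset X_2$ be Banach spaces, the first embedding being compact. A set bounded in $L^2(0,T;X_0)$, with time derivatives bounded in $L^1(0,T;X_2)$, is relatively compact in $L^2(0,T;X_1)$. If both bounds are $L^\infty$ in time, it is relatively compact in $C([0,T];X_1)$.

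\begin{proposition}\label{prop.conv}
There are $n\geq0$ and $w$ such that, for every $T$ and every bounded continuous function $\varphi$,
\begin{align*}
&\sqrt{n_\eta}\to\sqrt n&&\text{strongly in }L^2(0,T;H^1),\\
&w_\eta\to w&&\text{almost everywhere in }\{n>0\},\\
&\sqrt{n_\eta}\,\varphi(w_\eta)\to\sqrt n\,\varphi(w),\quad n_\eta^{\gamma/2}\varphi(w_\eta)\to n^{\gamma/2}\varphi(w)&&\text{strongly in }L^2(Q_T),\\
&n_\eta w_\eta\to nw,\quad\eta\,b(n_\eta)g(w_\eta)\to0&&\text{strongly in }L^1(Q_T).
\end{align*}
\end{proposition}

\begin{proof}
All the bounds come from Lemma~\ref{lem.ent}. Since $b(n)\leq C(1+n)$ and $\jw^r\leq C(1+g(w)\cdot w)$,
$$\eta\iint_{Q_T}b|g|\leq\Bigl(\eta\iint_{Q_T}b\Bigr)^{1/r}\Bigl(\eta\iint_{Q_T}b\,\langle w_\eta\rangle^r\Bigr)^{1-1/r}\leq C_T\,\eta^{1/r}.$$
The density $n_\eta$ is bounded in $L^\infty(0,T;W^{1,3/2})$, and $\partial_tn_\eta$ in $L^\infty(0,T;W^{-1,3/2})$. So $n_\eta\to n$ in $C([0,T];L^2)$ and a.e. Interpolation with the bound of $\sqrt{n_\eta}$ in $L^2(0,T;H^2)$ gives the first convergence. Moreover $n_\eta^{\gamma/2}$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\subset L^{10/3}(Q_T)$, so it converges strongly in $L^2(Q_T)$.

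Let $m_\eta=n_\eta w_\eta$. Then $\nabla m_\eta=n_\eta\nabla w_\eta+n_\eta w_\eta\otimes z_\eta$ is bounded in $L^2(0,T;L^1)$, and $\partial_tm_\eta$ is bounded in $L^1(0,T;H^{-3})$ by \eqref{app}. Hence $m_\eta\to m$ in $L^2(0,T;L^1)$ and a.e. Fatou's lemma applied to $|m_\eta|^2/n_\eta$ shows that $m=0$ a.e.\ on $\{n=0\}$. We set $w=m/n$ on $\{n>0\}$ and $w=0$ elsewhere. The statements on $\varphi(w_\eta)$ follow by dominated convergence.
\end{proof}

Define $z$ by $\sqrt nz=2\nabla\sqrt n$, with $z=0$ on $\{n=0\}$; recall that $\nabla\sqrt n=0$ a.e.\ on this set. Let $u=w-\nu z$. The bounds of Definition~\ref{def.weak} and the bound on $\nabla^2\sqrt n$ follow from Lemma~\ref{lem.ent} by lower semicontinuity. The weak limits in $L^2(Q_T)$ of $\sqrt{n_\eta}w_\eta$ and $\sqrt{n_\eta}u_\eta$ agree with $\sqrt nw$ and $\sqrt nu$ on $\{n>0\}$. This is all we need, because below they are only multiplied by strong limits which vanish on $\{n=0\}$.

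Let $S$ be the weak limit in $L^2$ of $S_\eta=\sqrt{n_\eta}(\nu\nabla w_\eta+\sigma\nabla z_\eta)$. Passing to the limit in the same identity for $S_\eta$, we get
\begin{equation}\label{S}
\sqrt nS=\nu\bigl(\nabla(nw)-2\sqrt nw\otimes\nabla\sqrt n\bigr)+\sigma\bigl(\nabla^2n-4\nabla\sqrt n\otimes\nabla\sqrt n\bigr)=\nu\,n\nabla u+\eps^2n\nabla^2\log n .
\end{equation}
In the same way, $n\nabla u=\sqrt n\,\mathbb S$, where $\mathbb S$ is the weak limit of $\sqrt{n_\eta}\nabla u_\eta$.

For the convective term we truncate the velocity, as in \cite{LV}. Let $\Theta_1\in C_c^\infty(\R^d;\R^d)$ be the identity near $0$, and let $\Theta_L(w)=L\Theta_1(w/L)$. By \eqref{app},
\begin{multline*}
\partial_t\bigl(n_\eta\Theta_L(w_\eta)\bigr)+\dv\bigl(\sqrt{n_\eta}\,\Theta_L(w_\eta)\otimes\sqrt{n_\eta}u_\eta\bigr)+2a\,n_\eta^{\gamma/2}\Theta_L'(w_\eta)\nabla n_\eta^{\gamma/2}\\
=\dv\bigl(\sqrt{n_\eta}\,\Theta_L'(w_\eta)S_\eta\bigr)+R_{L,\eta},
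\end{multline*}
where $|R_{L,\eta}|\leq CL^{-1}\sqrt{n_\eta}|\nabla w_\eta||S_\eta|+C\eta\,b|g|$. Thus $\limsup_{\eta\to0}\|R_{L,\eta}\|_{L^1(Q_T)}\leq C/L$. Test this equation with $\phi\in C_c^\infty([0,T)\times\Omega)$. By Proposition~\ref{prop.conv}, the two fluxes and the pressure term are products of a strongly and a weakly convergent sequence in $L^2(Q_T)$. The first term and its initial value converge in $L^1$. So $(n,w)$ satisfies the truncated equation up to an error at most $C\|\phi\|_\infty/L$. As $|\Theta_L(w)|\leq C|w|$ and $|\Theta_L'|\leq C$, we may let $L\to\infty$ by dominated convergence:
\begin{equation}\label{weq}
\partial_t(nw)+\dv(nw\otimes u)+\nabla p(n)=\dv(\sqrt nS),\qquad(nw)|_{t=0}=n_0w_0 .
\end{equation}
The continuity equation passes to the limit directly. Its gradient can be written
\begin{equation}\label{zeq}
\partial_t(nz)+\dv(nz\otimes u)=-\dv\bigl((n\nabla u)^T\bigr).
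\end{equation}
Subtracting $\nu$ times \eqref{zeq} from \eqref{weq} and using \eqref{S}, we obtain the momentum equation of Definition~\ref{def.weak}.

It remains to consider large times. For small $\eta$, Proposition~\ref{prop.late} applies with a time $T_*$ depending only on the parameters and on $E(n_0,u_0)$. By Lemma~\ref{lem.local}(ii), $(\log n_\eta,w_\eta)$ is bounded in every $X^s$, uniformly in $\eta$ and in $t\geq T_0:=T_*+1$. The limit satisfies the same bounds, together with $1/2\leq n\leq2$, and it is smooth in time by the equations. By interpolation, $\nabla U$ decays exponentially in every $H^k$. Since $\int n\,dx$ and $\int nu\,dx$ are conserved, Theorem~\ref{thm.exist} follows. \qed

\section{Regularity away from vacuum}\label{sec.reg}

We now prove Theorem~\ref{thm.reg}, for the solution just constructed.

\subsection{H\"older continuity of the density}

The integral $\int n_\eta|U_\eta|^qdx$ is bounded uniformly in $\eta$ and $t$. This follows from Proposition~\ref{prop.q} for $t\leq T_0$, and from the bounds in $X^s$ for $t\geq T_0$. So $n_\eta^{1/q}$ and $n_\eta$ are bounded in $L^\infty(0,\infty;W^{1,q})$, and $n_\eta u_\eta$ in $L^\infty(0,\infty;L^q)$. Morrey's inequality gives H\"older continuity in $x$, with exponent $\alpha$. With the continuity equation, we also get, for $h\leq1$,
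$$\|n_\eta-n_\eta*\varrho_h\|_\infty\leq Ch^\alpha,\qquad\|\partial_tn_\eta*\varrho_h\|_\infty\leq Ch^{-1-d/q}=Ch^{\alpha-2}.$$
The choice $h=|t-t'|^{1/2}$ gives H\"older continuity in $t$. Hence $n_\eta\to n$ locally uniformly, and $n$ satisfies the same bounds.

We may assume that $U_\eta\to U$ a.e.\ in $\cO$. By Fatou's lemma,
\begin{equation}\label{limq}
\int n|U|^qdx\leq C\quad\text{for a.e. }t>0 .
\end{equation}
On compact subsets of $\cO$, $U_\eta$ is bounded in $L^q$ and $\nabla U_\eta$ in $L^2$. So $\nabla U_\eta\rightharpoonup\nabla U$ there, and \eqref{hess} gives
\begin{equation}\label{limD}
\iint_\cO n|\nabla U|^2\,dx\,dt<\infty .
\end{equation}

\subsection{Smoothness}

Let $V=nU=(nw,\kappa\nabla n)$, which belongs to $L^\infty(0,\infty;L^q)$. Equations \eqref{S}, \eqref{weq} and \eqref{zeq} say that
\begin{equation}\label{cons}
\partial_tV-\cL V=\dv F,\qquad F=-nU\otimes u-\A(nU\otimes z)-(p(n)I,0),
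\end{equation}
with initial value $V_0=n_0U_0$. The set $\cO'=\{t\geq0,\ n>0\}$ is relatively open in $[0,\infty)\times\Omega$. On its compact subsets, $F$ is a smooth function of $(n,V)$ with $|F|\leq C(1+|V|^2)$.

Let $\chi\in C_c^\infty(\cO')$ have small support, so that we may view $\chi V$ as a function on $[0,\infty)\times\R^d$. Since $\cL$ has constant coefficients,
$$(\partial_t-\cL)(\chi V)=\dv F_1+F_0,$$
where $F_0$ and $F_1$ are linear in $(V,F)$, with smooth coefficients supported in $\operatorname{supp}\chi$. Taking the Fourier transform in $x$, we obtain
\begin{equation}\label{duh}
(\chi V)(t)=\Gamma_t*(\chi(0)V_0)+\int_0^t\bigl(\Gamma_{t-\tau}*\dv F_1(\tau)+\Gamma_{t-\tau}*F_0(\tau)\bigr)d\tau .
\end{equation}
Here $\Gamma_t(x)=t^{-d/2}\Gamma_1(x/\sqrt t)$ is the kernel of $e^{-tA(k)}$, and $\Gamma_1$ is a Schwartz function by \eqref{symb}. For $2\leq s\leq\tilde s\leq\infty$ and bounded $t$, Young's inequality gives
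$$\|\nabla\Gamma_t*f\|_{\tilde s}+\|\Gamma_t*f\|_{\tilde s}\leq C\,t^{-\frac12-\frac d2\left(\frac2s-\frac1{\tilde s}\right)}\|f\|_{s/2}.$$
The singularity at $t=0$ is integrable when $2/s-1/\tilde s<1/d$.

Since $q>d$, we may first take $s=\tilde s=q$. This shows that
\begin{equation}\label{contV}
\chi V\in C([0,\infty);L^q),\qquad(\chi V)(0)=\chi(0)V_0 .
\end{equation}
We use this representative from now on. By Fatou's lemma, \eqref{limq} then holds for all $t$, which completes the proof of (i).

Next take $\chi$ supported in $\cO$, so that the first term of \eqref{duh} vanishes, and let $\theta=\frac12(\frac1d-\frac1q)$. If $V\in L_t^\infty L_x^s$ locally in $\cO$ for some $s\geq q$, then \eqref{duh} gives the same property for the exponent $\tilde s$ defined by $1/\tilde s=\max\{0,1/s-\theta\}$. After finitely many steps, $V$ is locally bounded in $\cO$.

In the H\"older-Zygmund spaces $\mathcal C^s$, convolution with $\Gamma_t$ or $\nabla\Gamma_t$ maps $L^\infty$ to $\mathcal C^{1/2}$, and $\mathcal C^s$ to $\mathcal C^{s+1/2}$, with norm $O(t^{-3/4})$. If $V\in L^\infty_t\mathcal C^s_x$ locally, with $s>0$, the same holds for $n$, because $\kappa\nabla n$ is a component of $V$. It then holds for $F$. By induction, all space derivatives of $V$ and $n$ are locally bounded in $\cO$. Time derivatives follow from \eqref{cons} and the continuity equation. This proves (ii).

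\subsection{Energy equality}

Let $\chi_\delta=\psi(n/\delta)$, where $\psi$ is smooth, $0\leq\psi\leq1$, $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. By \eqref{contV} and a partition of unity, $\chi_\delta\sqrt nU\in C([0,\infty);L^2)$. By \eqref{limq},
$$\sup_{t\geq0}\|(1-\chi_\delta)\sqrt nU\|_2\leq C\delta^{1/2-1/q}.$$
Hence $\sqrt nU\in C([0,\infty);L^2)$, with initial value $\sqrt{n_0}U_0$. In particular $E(n,u)$ is continuous on $[0,\infty)$, and it suffices to prove the energy equality between two times $0<t_1<t_2$. Below, double integrals are over $\cO\cap\{t_1<t<t_2\}$.

Let $\Phi(U)=\frac12(|u|^2+\eps^2|z|^2)$, which is a quadratic form in $U$. Let $\Phi_L(U)=\Phi(U)\zeta(U/L)$, where $\zeta\in C_c^\infty(\R^{2d})$ equals $1$ near $0$. In $\cO$, \eqref{app} holds classically with $\eta=0$, so
$$\partial_t(n\Phi_L)+\dv(n\Phi_Lu)=\dv\bigl(n(\A\nabla U)^T\Phi_L'\bigr)-n\A\nabla U:\Phi_L''\nabla U-\partial_w\Phi_L\cdot\nabla p .$$
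We multiply by $\chi_\delta$ and integrate. The derivatives of $\chi_\delta$ are supported in $\Sigma_\delta=\{\delta\leq n\leq2\delta\}$, and
$$|\nabla\chi_\delta|\leq C|z|,\qquad|D_t\chi_\delta|\leq C|\dv u| .$$
The terms containing them are thus bounded by $C_L\iint\mathbf 1_{\Sigma_\delta}\,n|\nabla U|(1+|z|)$, which tends to $0$ with $\delta$ by \eqref{limD}. We then let $L\to\infty$. Uniformly in $L$ we have $|\Phi_L|\leq C|U|^2$, $|\Phi_L'|\leq C|U|$ and $|\Phi_L''|\leq C$. Moreover $|\nabla p|\leq Cn|U|$, since $n$ is bounded. Dominated convergence gives
$$\Bigl[\int n\Phi(U)\,dx\Bigr]_{t_1}^{t_2}+\iint\bigl(n\A\nabla U:\Phi''\nabla U+u\cdot\nabla p\bigr)=0 .$$
In the variables $(u,z)$, the flux $\A\nabla U$ is the one in \eqref{uz}. Therefore
$$\A\nabla U:\Phi''\nabla U=(2\nu D(u)+\eps^2\nabla z):\nabla u-\eps^2\nabla u^T:\nabla z=2\nu|D(u)|^2 .$$

Finally, $H_0=H-H(0)$ satisfies $nH_0'-H_0=p$, so that $\partial_tH_0+\dv((H_0+p)u)=u\cdot\nabla p$ in $\cO$. We multiply again by $\chi_\delta$. As $|H_0(n)|\leq C\sqrt n$ and $p(n)\leq Cn$, the error terms are bounded by $C\iint\mathbf 1_{\Sigma_\delta}(\sqrt n|\nabla U|+n|U|^2)$, which tends to $0$. Hence $\iint u\cdot\nabla p=\bigl[\int H(n)\,dx\bigr]_{t_1}^{t_2}$. Since $n|z|^2=4|\nabla\sqrt n|^2$, this proves (iii), and Theorem~\ref{thm.reg}. \qed

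\section{Absence of vacuum}\label{sec.vac}

\begin{proof}[Proof of Theorem~\ref{thm.strong}]
Here $\eta=0$, and the strong solution is regular for $t>0$.

(i) Choose $\max\{2,d\}<q<q_*$ and $0<t_1<T_{\max}$. Proposition~\ref{prop.q} bounds $n$ and $\int n|U|^qdx$ on $[t_1,T_{\max})$. If $n$ had a positive lower bound, $U$ would be bounded in $L^q$. Lemma~\ref{lem.H1} with $s=q$ would then contradict Lemma~\ref{lem.local}(i).

(ii) We assume $|\sigma|\leq\delta_1:=\nu^2/16$ and take $\kappa=\nu/4$. By Lemma~\ref{lem.alg}(b), \eqref{coer} holds with $q=4$ and $c_0=\nu/2$, so all the constants below are uniform in $\eps$. By Lemma~\ref{lem.local}, there are $t_1>0$ and $R_1$ such that $\|Z\|_{X^1}\leq R_1$ on $[0,t_1]$. This bounds $\cE(t_1)$ and $\int n|U|^4dx$ at time $t_1$. By Proposition~\ref{prop.late} and Lemma~\ref{lem.local}(i), there is $T>t_1$, depending only on $R_1$ and $t_1$, such that $T_{\max}>T$ implies $T_{\max}=\infty$. Proposition~\ref{prop.q} gives $K$ such that
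\begin{equation}\label{K}
\frac{p(n)}n\leq K,\qquad\|n\|_\infty+\int n|U|^4dx\leq K\qquad\text{on }[t_1,T+1]\cap[0,T_{\max}).
\end{equation}
With $\Lambda$ and $\lambda$ from Proposition~\ref{prop.large}, set $\tau=\min\{1,\lambda/(2\Lambda)\}$ and $t_k=t_1+(k-1)\tau$. The point is that $\tau$ does not depend on a lower bound for the density.

Suppose that $t_k\leq T$, and that there are $\delta_k\in(0,\delta_1]$ and $R_k$ such that $|\sigma|\leq\delta_k$ implies $T_{\max}>t_k$ and $\|Z\|_{X^1}\leq R_k$ on $[0,t_k]$. By Lemma~\ref{lem.local}(ii), $\|U(t_k)\|_\infty^2\leq M_k$ for some $M_k$ independent of $\eps$. Hence $y_q(t_k)\leq M_k$ for all $q\geq4$. Put
$$q_k=\max\{4,2M_k/\lambda\},\qquad\delta_{k+1}=\min\{\delta_k,\nu^2/(4q_k)\}.$$
If $|\sigma|\leq\delta_{k+1}$, then \eqref{y1} gives $y_{q_k}\leq\lambda q_k$ on $[t_k,t_{k+1}]\cap[0,T_{\max})$, and \eqref{y3} gives $n\geq2^{-q_k}$ there. By \eqref{K} and Lemma~\ref{lem.H1} with $s=4$, $\|Z\|_{X^1}$ is bounded on this interval by some $R_{k+1}\geq R_k$ independent of $\eps$. So $T_{\max}>t_{k+1}$. After finitely many steps we have $t_k>T$, and we take $\delta=\delta_k$.
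\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fill}]
Here $\sigma=0$, so Proposition~\ref{prop.large} applies with every exponent $m\geq4$. By Section~\ref{sec.reg}, $p(n_\eta)/n_\eta\leq K$ uniformly in $\eta$ and $t$. By \eqref{w0}, $\omega_m(0)\leq M$ uniformly in $\eta$ and $m$. Let $0<t\leq\tau:=\lambda/(3\Lambda)$, and choose
$$m=\max\Bigl\{4,\ \frac{3M}\lambda,\ \frac{3d\nu}{2\lambda t}\Bigr\}.$$
Then \eqref{y2} gives $y_m(t)\leq\lambda m$ for the approximate solutions, and \eqref{y3} gives $n_\eta(t)\geq2^{-m}$. In the limit, $n(t)\geq e^{-C/t}$ on $(0,\tau]$.

Suppose that $n$ vanishes at some positive time. Since $n$ is continuous, there is a first such time $T>\tau$. By Theorem~\ref{thm.reg}(ii), $(n,w)$ is a regular solution on $(0,T)$, with $\eta=0$. Let $t_0=T-\tau$. Since $w(t_0)$ and $z(t_0)$ are bounded, $y_m(t_0)\leq\lambda m/2$ for some large $m$. By \eqref{y1} and \eqref{y3}, $n\geq2^{-m}$ on $[t_0,T)$, which contradicts the continuity of $n$ at time $T$. Hence $\cO=(0,\infty)\times\Omega$, and the solution is smooth there. The lower bound extends to $(0,1]$ after enlarging $C$.
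\end{proof}

\end{document}
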